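\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\B}{\mathrm{B}}

\begin{document}

\title{Which random matrix ensembles have a Pfaffian factorization of $\beta=2$ type?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a joint eigenvalue density is a squared Vandermonde determinant times one-point weights, then averaged ratios of characteristic polynomials are Pfaffians in the square roots of the sources. Kieburg derived this structure and left open whether it survives when the Vandermonde determinant carries a modulus, as in the Ginibre ensemble. We classify the ensembles having such a Pfaffian, allowing arbitrary kernels and assuming no product form of the density. For $N$ eigenvalues, one factorization with at least $N$ denominators and more than $N$ flavors forces the squared Vandermonde density, up to frozen eigenvalues. This range is optimal. For polynomial ensembles three flavors suffice. With the modulus, mixed ratios are Pfaffians exactly when the weight lives on a line or a circle, so the Ginibre ensemble has no such structure. For pure products we obtain a rank criterion which the elliptic Ginibre ensemble fulfills. No other rational change of variables of degree at least two enlarges the class.
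\end{abstract}

\section{Introduction}\label{s1}

Averages of ratios of characteristic polynomials generate the spectral correlations of random matrices, and in quantum chromodynamics they are the partition functions with fermionic and bosonic flavors. Their analysis rests on algebraic structures which reduce many flavors to one or two. For the Dyson index $\beta=2$ one finds determinants \cite{SF,BDS,KGa}, and for $\beta=1,4$ one finds Pfaffians \cite{Meh,BS,KGb}. The determinants extend to complex eigenvalues \cite{AV,AP}, to Giambelli compatible point processes \cite{BOS} and to all polynomial ensembles \cite{ASW}.

Motivated by the Wilson Dirac operator, Kieburg \cite{Kie} showed that $\beta=2$ ensembles also have non-trivial Pfaffians. His most general statement concerns the densities
\begin{equation}\label{hankel}
 \Delta(z)^2\prod_{i=1}^N d\nu(z_i),
\end{equation}
where $\Delta$ is the Vandermonde determinant and $\nu$ is a measure on $\C$. The average of a ratio, multiplied by a Berezinian factor in the \emph{square roots} of the sources, is a Pfaffian of two-flavor averages. For an even number of numerators, Rosengren \cite{Ros} had obtained this formula earlier, together with a variant in which the sources are parametrized by $\zeta+\zeta^{-1}$. He also remarked that balanced ratios can be treated in the same way. The underlying identities go back to Sundquist \cite{Sun} and Okada \cite{Oka}.

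All these results are sufficient conditions. Reference~\cite{Kie} leaves open the densities in which $\Delta^2$ is replaced by $|\Delta|^2$, in particular the Ginibre ensemble and its chiral counterpart. It also asks how far the structure extends, and it conjectures that the recursion relation of the orthogonal polynomials is the link between determinant and Pfaffian. In recent work such as \cite{AAKP} the ensembles with a modulus are treated by determinants. We know of no necessary condition for the Pfaffian.

We derive necessary and sufficient conditions. Consider $m$ characteristic polynomials in the numerator and $n$ in the denominator, and admit any kernel and any border in the Pfaffian. If $n\geq N$ and $m+n>N$, then a Pfaffian for this single pair $(m,n)$ forces the density \eqref{hankel}, up to eigenvalues frozen at fixed points. Only an integrability condition is assumed, and for every other pair $(m,n)$ there are counterexamples. Among polynomial ensembles the same conclusion holds as soon as $m,n\geq1$ and $m+n\geq3$, and for $m=0$ or $n=0$ we give an exact rank criterion. This settles the case of the modulus. It also shows that the recursion relation is necessary for the Pfaffian.

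The setting is fixed in Sec.~\ref{s2}. In Sec.~\ref{s3} we recall the determinantal structure of polynomial ensembles. The classification, Theorem~\ref{main}, is derived in Sec.~\ref{s4} and is applied to the modulus at the end of that section. Products of characteristic polynomials are related to planar orthogonal polynomials in Sec.~\ref{s5}. In Sec.~\ref{s6} the square is replaced by an arbitrary rational function.

\section{Preliminaries}\label{s2}

Throughout, $N\geq2$, and $\Pol_k$ denotes the polynomials of degree less than $k$. We put
\begin{equation}
 \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad
 \B(x|y)=\frac{\Delta(x)\Delta(y)}{\prod_{a,b}(x_a-y_b)},\qquad
 D(x)=\prod_{i=1}^N(x-z_i).
\end{equation}
For $n$ variables $y_b$ the Cauchy--Vandermonde determinant reads
\begin{equation}\label{CV}
 \frac{\Delta(z)\Delta(y)}{\prod_bD(y_b)}=\pm
 \begin{cases}
 \det\big[\,z_i^j\ (0\le j<N-n)\ \big|\ (y_b-z_i)^{-1}\big],& n\leq N,\\[1mm]
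 \det\big[\,(y_b-z_i)^{-1}\ \big|\ y_b^j\ (0\le j<n-N)\,\big],& n\geq N.
 \end{cases}
\end{equation}

An \emph{ensemble} is a complex measure $d\PP=\Delta(z)\,d\Phi(z)$ of total mass one on $\C^N$. Here $\Phi$ is antisymmetric, and $|\Phi|\leq\mu_0^{\otimes N}$ for a finite positive measure $\mu_0$ all of whose moments exist. This covers \eqref{hankel} as well as the densities $|\Delta|^\beta\prod d\mu(z_i)$ with $\beta\geq1$ and finite moments. Integration against $\PP$ is denoted by $\langle\cdot\rangle$.

Let $\Omega$ be the set of $y\neq0$ with $\int d\mu_0(z)/|y-z|<\infty$. It has full measure, meaning that its complement has zero area, and it contains no atom of $\mu_0$. Let $\mathcal M$ be the space of measures bounded by $C(1+|z|)^p\mu_0$ for some $C,p$. For $\varphi\in\mathcal M$ the Cauchy transform $\hat\varphi(y)=\int d\varphi(z)/(y-z)$ exists on $\Omega$. As distributions,
\begin{equation}\label{dbar}
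 \partial_{\bar y}\hat\varphi=\pi\varphi .
\end{equation}
Hence a measure is determined by the values of its Cauchy transform almost everywhere. The same is true in several variables.

For $x_1,\dots,x_m\in\C$ and distinct $y_1,\dots,y_n\in\Omega$ the average
\begin{equation}
 Z(x|y)=\Big\langle\prod_{a=1}^mD(x_a)\Big/\prod_{b=1}^nD(y_b)\Big\rangle
\end{equation}
converges absolutely. We call the $x_a,y_b$ \emph{sources}, and we write $\sqrt X$ for the set of all square roots of the elements of $X$.

\begin{definition}\label{def}
A function $F(\xi_1,\dots,\xi_k)$ is \emph{Pfaffian} if there are an antisymmetric function $\omega$, finitely many functions $v_i$ and a constant antisymmetric matrix $\Gamma$ such that
\begin{equation}\label{bordered}
 F=\Pf\begin{bmatrix}\omega(\xi_a,\xi_b)&v_j(\xi_a)\\-v_i(\xi_b)&\Gamma_{ij}\end{bmatrix}.
\end{equation}
An ensemble has a \emph{Pfaffian factorization of type} $(m,n)$ if there are disjoint sets $X,Y\subset\Omega$, with $X$ infinite and $Y$ of full measure, such that
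\begin{equation}\label{F}
 F(t,r)=\B(t|r)\,Z(t_1^2,\dots,t_m^2|r_1^2,\dots,r_n^2)
\end{equation}
is Pfaffian on the tuples $t_a\in\sqrt X$, $r_b\in\sqrt Y$ with distinct squares.
\end{definition}

The even and the odd formula in Sec.~6 of \cite{Kie} are of this form. We do not require any regularity of $\omega$ and $v_i$, nor that they be averages, and they may depend on $(m,n)$. Finite sets may always be removed from $X$ and $Y$. For $m+n\leq2$ the condition is empty.

For an alternating function $f$ we write $(u\wedge f)(\xi_0,\dots,\xi_k)=\sum_a(-1)^au(\xi_a)f(\xi_{\hat a})$, where $\xi_{\hat a}$ omits $\xi_a$. Pfaffian functions have the following three properties.

\medskip\noindent\textbf{(P1)} \emph{They remain Pfaffian when multiplied by a constant or by a one-body factor $\prod_ag(\xi_a)$, and when some variables are fixed.} Indeed, $g$ rescales rows and columns, and the fixed variables join the border.

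\medskip\noindent\textbf{(P2)} \emph{If $k=3$, then $F=v\wedge\omega'$ with an antisymmetric $\omega'$.} Indeed, $\Gamma$ has odd size and is singular. After a change of basis its last column vanishes, and we expand along the last column of \eqref{bordered}.

\medskip\noindent\textbf{(P3)} \emph{Let $I\neq J$ be $k$-sets with $F(I)F(J)\neq0$, and let \eqref{bordered} hold on all $k$-subsets of $I\cup J$. Then one can replace one or two elements of $J\setminus I$ by equally many elements of $I\setminus J$ so that $F$ stays non-zero.}

This is a form of the exchange property of $\Delta$-matroids \cite{Bou}. We use Tucker's theorem on principal pivots \cite{Tsa}: if $A$ is antisymmetric and the principal submatrix $A[L]$ is invertible, then there is an antisymmetric $A'$ with $\det A'[K]=\det A[L\triangle K]/\det A[L]$ for all $K$. Take for $L$ the union of $J$ and the border. Then $A'[I\triangle J]$ is invertible. If it has a non-zero entry linking $J\setminus I$ to $I\setminus J$, we exchange this pair. Otherwise it is block diagonal, and we take the indices of one non-zero entry from each block.

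\medskip
Finally, let $U$ be a finite-dimensional space of functions or measures on a subset of $\C$, and let $x$ denote multiplication by the variable. We put
\begin{equation}
 U^\flat=\{u\in U:\ xu\in U\},\qquad \rho(U)=\dim U-\dim U^\flat=\dim(U+xU)-\dim U .
\end{equation}
The following is a special case of Kronecker's normal form of a pencil.

\begin{lemma}\label{kron}
$U=U_\infty\oplus\bigoplus_{i=1}^{\rho(U)}\Pol_{a_i}Q_i$ for some $Q_i\in U$ and $a_i\geq1$, where $U_\infty$ is spanned by elements supported at single points.
\end{lemma}
\begin{proof}
The spaces $U^{(0)}=U$, $U^{(j+1)}=(U^{(j)})^\flat$ decrease to an $x$-invariant space $U_\infty$. It is annihilated by a polynomial, so its elements have finite support, and multiplication by polynomials separates the points. Multiplication by $x$ induces injections $U^{(j+1)}/U^{(j+2)}\to U^{(j)}/U^{(j+1)}$. Choose a basis of the deepest quotient, multiply it by $x$, complete it to a basis of the next quotient, and continue. This gives $\dim U^{(0)}/U^{(1)}=\rho(U)$ chains $Q_i,xQ_i,\dots,x^{a_i-1}Q_i$.
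\end{proof}

\section{Review of polynomial ensembles}\label{s3}

We start with an arbitrary ensemble. Let $I_g\in\Pol_N$ interpolate a function $g$ at $z_1,\dots,z_N$. By Cramer's rule $\Delta(z)I_g(x)$ is a combination of the $g(z_i)$ with polynomial coefficients. Therefore
\begin{equation}
 \langle I_g(x)\rangle=\sum_{j=0}^{N-1}x^j\int g\,d\varphi_j
\end{equation}
defines measures $\varphi_j\in\mathcal M$. They satisfy $\int z^id\varphi_j=\delta_{ij}$ for $0\le i,j<N$. We denote their $N$-dimensional span by $W$. For $g_y(z)=1/(y-z)$ one has
\begin{equation}\label{interp}
 g_y(x)-I_{g_y}(x)=\frac{D(x)}{D(y)(y-x)} .
\end{equation}
Averaging this and using $y\hat\varphi=\widehat{z\varphi}+\int d\varphi$, we find for one numerator and one denominator
\begin{equation}\label{Z11}
 Z(x|y)=1+(x-y)\sum_{j=0}^{N-1}x^j\hat\varphi_j(y)=\sum_{j=0}^Nx^j\hat\psi_j(y),\qquad \psi_j=\varphi_{j-1}-z\varphi_j,
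\end{equation}
where $\varphi_{-1}=\varphi_N=0$.

Let $\Psi$ be the span of the $\psi_j$. Then $W+\Psi=W+zW$. Every $\psi_j$ annihilates $\Pol_{N-1}$ and $\psi_N=\varphi_{N-1}$, so $W\cap\Psi=\C\varphi_{N-1}$. By \eqref{dbar}, the rank of the kernel \eqref{Z11} on $X\times Y$ equals $\dim\Psi$ whenever $X$ is infinite and $Y$ has full measure. Thus
\begin{equation}\label{rank}
 \rank Z(x|y)=\rho(W)+1 .
\end{equation}

An ensemble is called \emph{polynomial} if $d\Phi=\det[d\chi_j(z_i)]/N!$ for some $\chi_0,\dots,\chi_{N-1}\in\mathcal M$. By Andr\'eief's identity the matrix $[\int z^id\chi_j]$ has determinant one. We may take it to be the unit matrix, and then Cramer's rule and Andr\'eief's identity give $\chi_j=\varphi_j$. For these ensembles and $m=n$,
\begin{equation}\label{det}
 \det\Big[\frac1{x_a-y_b}\Big]Z(x|y)=\det\Big[\frac{Z(x_a|y_b)}{x_a-y_b}\Big].
\end{equation}
For real eigenvalues this is Theorem~2.3 of \cite{ASW}. In our setting it follows from
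\[
 \det\begin{bmatrix}z_i^j&g_{y_b}(z_i)\\x_a^j&g_{y_b}(x_a)\end{bmatrix}
 =\Delta(z)\det\Big[\frac{D(x_a)}{D(y_b)(y_b-x_a)}\Big],\qquad 0\le j<N,
\]
which is \eqref{interp} combined with a Schur complement. Integration against $\Phi$ replaces the first $N$ rows by $[\,\delta_{ij}\,|\,\hat\varphi_i(y_b)\,]$, as in \cite{KGa}. A second Schur complement and \eqref{Z11} give \eqref{det}.

If all $k$ flavors are of one kind, the same integration applied to $\Delta(z,x)$ or to \eqref{CV} yields
\begin{equation}\label{pure}
 Z\propto\det[u_j(s_a)]/\Delta(s),
\end{equation}
where the $s_a$ are the sources and the $u_j$ form a basis of the $k$-dimensional space
\begin{equation}\label{U}
\begin{aligned}
 U_{k,0}&=\{u\in\Pol_{N+k}:\ \textstyle\int u\,d\varphi=0\text{ for all }\varphi\in W\},\\
 U_{0,k}&=\begin{cases}\mathrm{span}\{\hat\varphi_{N-k},\dots,\hat\varphi_{N-1}\},&k\leq N,\\ \widehat W\oplus\Pol_{k-N},&k\geq N.\end{cases}
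\end{aligned}
\end{equation}

We call a polynomial ensemble a \emph{Hankel ensemble} if
\begin{equation}\label{Wh}
 W=\Pol_{N-p}\,\nu\oplus\mathrm{span}\{\delta_{c_1},\dots,\delta_{c_p}\}
\end{equation}
for a measure $\nu$ and distinct points $c_1,\dots,c_p$, with $0\le p\le N$. Then $p$ eigenvalues are frozen at the $c_l$. The others have the density \eqref{hankel} with the weight $\prod_l(z-c_l)\,d\nu(z)$. The case $p=0$ is the class of \cite{Kie}. By Lemma~\ref{kron},
\begin{equation}\label{crit}
 \text{a polynomial ensemble is a Hankel ensemble}\iff\rho(W)\leq1 .
\end{equation}

We will often absorb flavors into the measure. Let $s\in\Omega$ and $\epsilon=\pm1$, and suppose that $\langle D(s)^\epsilon\rangle\neq0$. Then $D(s)^\epsilon d\PP/\langle D(s)^\epsilon\rangle$ is again an ensemble, which we call a \emph{tilt}. There are infinitely many such $s$ in $X$ for $\epsilon=1$ and in $Y$ for $\epsilon=-1$, because $\langle D(x)\rangle$ is monic and $\langle1/D(y)\rangle=\hat\varphi_{N-1}(y)$. By (P1), fixing a source at $s$ turns a Pfaffian factorization into one for the tilt, with one flavor less. Since $s$ is not an atom, the tilt is polynomial if and only if the original ensemble is. In that case $W$ is multiplied by $(s-z)^\epsilon$, so $\rho(W)$ does not change.

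\section{Derivation of the classification}\label{s4}

Subsection~\ref{s41} contains the known direction, in a form that includes frozen eigenvalues. The two obstructions are derived in subsections~\ref{s42} and \ref{s43}, and they are combined in subsection~\ref{s44}.

\subsection{From the determinant to the Pfaffian}\label{s41}

We follow the route indicated in \cite{Ros}. For $2k$ points $x_a$ and vectors $\pi_a\in\C^2$ let
\[
 V(x;\pi)=\det\big[\,x_a^j\pi_{a1}\ (0\le j<k)\ \big|\ x_a^j\pi_{a2}\ (0\le j<k)\,\big],\qquad \pi_a\wedge\pi_b=\pi_{a1}\pi_{b2}-\pi_{a2}\pi_{b1}.
\]
Okada's identities (Theorems~4.2 and 4.7 of \cite{Oka}, see also the introduction of \cite{IOTZ}) read, in homogeneous form,
\begin{align}
 \det\Big[\frac{\pi_a\wedge\pi_{k+b}}{x_{k+b}-x_a}\Big]_{a,b\le k}&=\frac{(-1)^{k(k-1)/2}\,V(x;\pi)}{\prod_{a,b\leq k}(x_{k+b}-x_a)},\label{O1}\\
 \Pf\Big[\frac{(\pi_a\wedge\pi_b)(\pi'_a\wedge\pi'_b)}{x_b-x_a}\Big]_{a,b\le2k}&=\frac{V(x;\pi)V(x;\pi')}{\Delta(x)}.\label{O2}
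\end{align}
For $x_a=\tau_a^2$ and $\pi'_a=(1,\tau_a)$ the second one becomes
\begin{equation}\label{O3}
 \Pf\Big[\frac{\pi_a\wedge\pi_b}{\tau_a+\tau_b}\Big]=\frac{(-1)^{k(k-1)/2}\,V(\tau^2;\pi)}{\prod_{a<b}(\tau_a+\tau_b)} .
\end{equation}

Consider a Hankel ensemble. By \eqref{rank} and \eqref{crit} we can write $Z(x|y)=P(x)\wedge Q(y)$ with $\C^2$-valued functions $P,Q$. For $p=0$ this is the Christoffel--Darboux formula. Choose $\tau=(t,-r)$, $\pi_a=P(x_a)$ and $\pi_{k+b}=Q(y_b)$, where $x_a=t_a^2$ and $y_b=r_b^2$. Equations \eqref{det} and \eqref{O1} give $V=\pm\Delta(x)\Delta(y)Z(x|y)$. Hence \eqref{O3} yields, for $m=n=k$,
\begin{equation}\label{Pfaff}
 \B(t|r)Z(x|y)=\Pf\begin{bmatrix}\dfrac{P(x_a)\wedge P(x_b)}{t_a+t_b}&\dfrac{Z(x_a|y_b)}{t_a-r_b}\\[3mm]-\dfrac{Z(x_b|y_a)}{t_b-r_a}&-\dfrac{Q(y_a)\wedge Q(y_b)}{r_a+r_b}\end{bmatrix}.
\end{equation}
The sign depends only on $k$, and it is fixed by testing $P=(1,0)$, $Q=(0,1)$.

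For $m>n$ we tilt $m-n$ times with $\epsilon=1$, apply \eqref{Pfaff} with $k=m$ to the tilt, and place $m-n$ denominators at the tilting points. For $m<n$ we exchange the roles of numerators and denominators. So Hankel ensembles have Pfaffian factorizations of all types.

\subsection{Three flavors of mixed kind}\label{s42}

Let an arbitrary ensemble have a Pfaffian factorization of type $(2,1)$ or $(1,2)$, and put $\epsilon=1$ or $\epsilon=-1$, respectively. We denote the two variables of equal kind by $\xi_1,\xi_2$ and the third one by $\eta$. Let $s_a=\xi_a^2$, $w=\eta^2$ and
\[
 h(s)=\langle D(s)^\epsilon\rangle,\qquad H(s_1,s_2;w)=\big\langle\big(D(s_1)D(s_2)/D(w)\big)^\epsilon\big\rangle .
\]
In both cases the function \eqref{F} is
\begin{equation}\label{F3}
 F(\xi_1,\xi_2;\eta)=\Big(\frac1{\xi_1-\eta}-\frac1{\xi_2-\eta}\Big)H(s_1,s_2;w).
\end{equation}

\begin{lemma}\label{mixed}
For fixed $s_1$, the kernel $(s,w)\mapsto H(s_1,s;w)$ has rank at most two after finitely many $s$ are removed. Moreover, for distinct $s_1,s_2,s_3$,
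\begin{equation}\label{pl}
 \sum_{\rm cyclic}h(s_3)\,\frac{s_2-s_1}{(s_1-w)(s_2-w)}\,H(s_1,s_2;w)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By (P2),
\begin{equation}\label{vw}
 F(\xi_1,\xi_2;\eta)=v(\xi_1)\omega'(\xi_2,\eta)-v(\xi_2)\omega'(\xi_1,\eta)+v(\eta)\omega'(\xi_1,\xi_2).
\end{equation}
We first identify $v$. Fix $\xi_2,\xi_3$ and consider the kernel
\[
 (\xi_1,\eta)\mapsto v(\xi_3)F(\xi_1,\xi_2;\eta)-v(\xi_2)F(\xi_1,\xi_3;\eta).
\]
By \eqref{vw} it has rank at most two. One of $\xi_1,\eta$ is a numerator variable, and by \eqref{F3} the kernel is rational in this variable. Apart from fixed poles it has only the simple pole $\xi_1=\eta$. Since $H(w,s;w)=h(s)$, the residue is $\pm[v(\xi_3)h(s_2)-v(\xi_2)h(s_3)]$. Rational functions each of which has a pole of its own are linearly independent, so this residue must vanish.

As $h$ is non-zero at infinitely many points, it follows that $v(\xi)=c\,h(\xi^2)$ on the range of the $\xi_a$. If $c=0$, then $F(\xi_1,\xi_2;\eta)$ itself has rank at most one in $(\xi_1,\eta)$, which the same pole excludes when $h(s_2)\neq0$. So we may take $c=1$.

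Now multiply \eqref{vw} by $h(s_3)$ and sum over cyclic permutations of $1,2,3$. The terms containing $\omega'(\cdot,\eta)$ cancel. We obtain
\begin{equation}\label{J}
 \sum_{a=1}^3\frac{J_a}{\xi_a-\eta}=\theta(\xi_1,\xi_2,\xi_3)\,v(\eta),\qquad J_1=h(s_3)H(s_1,s_2;w)-h(s_2)H(s_1,s_3;w),
\end{equation}
for some function $\theta$, with $J_2,J_3$ defined cyclically. Note that $J_1+J_2+J_3=0$.

The left hand side of \eqref{J} is $\sum_a(\xi_a+\eta)j_a$, where $j_a=J_a/(s_a-w)$ depends only on the squares. Subtracting the same equation at $-\xi_1$ gives
\begin{equation}\label{odd}
 2\xi_1j_1=\big[\theta(\xi_1,\xi_2,\xi_3)-\theta(-\xi_1,\xi_2,\xi_3)\big]v(\eta).
\end{equation}
Thus $j_1=\alpha(s_1,s_2,s_3)\gamma(w)$ for some functions $\alpha,\gamma$. For a fixed $s_3$ with $h(s_3)\neq0$, the relation
\[
 h(s_3)H(s_1,s;w)=h(s)H(s_1,s_3;w)+\alpha(s_1,s,s_3)\,(s_1-w)\gamma(w)
\]
proves the rank bound.

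Equation \eqref{pl} says that $\sum_aj_a=0$. If $j_1\equiv0$, then all $j_a$ vanish. Otherwise \eqref{odd} shows that $v$ is even in $\eta$, and the part of \eqref{J} which is odd in $\eta$ is $\eta\sum_aj_a=0$.
\end{proof}

\subsection{Flavors of one kind}\label{s43}

With flavors of one kind, the function \eqref{F} is an alternating function of the sources multiplied by $\Delta(t)/\Delta(t^2)$. We now determine when such a function is Pfaffian. A \emph{section} of $f$ is a function of one variable obtained by fixing all the others.

\begin{proposition}\label{one}
Let $E\subset\C\setminus\{0\}$ be infinite, let $k\geq3$, and let $f\not\equiv0$ be alternating on $E^k$. Let $U$ be the span of its sections, and assume that no non-zero element of $U$ has finite support. Put
\[
 F(t)=f(t_1^2,\dots,t_k^2)\Big/\prod_{a<b}(t_a+t_b)
\]
on the tuples in $\sqrt E$ with distinct squares. If $F$ is Pfaffian, then $f=\det[u_j(x_a)]$ for a basis $u_j$ of $U$, and $\rho(U)\leq2$. Conversely, such an $f$ makes $F$ Pfaffian after finitely many points are removed from $E$.
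\end{proposition}

\begin{proof}
\emph{Step 1: three variables.} Fix $k-3$ variables of $f$, and suppose that the resulting function $f_0$ is not zero. We claim that
\begin{equation}\label{step1}
 f_0=u\wedge xu\wedge u'\quad\text{for some functions }u,u'.
\end{equation}
By (P1) and (P2), the function $F_0=f_0/\prod_{a<b}(t_a+t_b)$ satisfies $v\wedge F_0=0$ for some $v\not\equiv0$. At the fixed points we put $v=0$, which is consistent because $f_0$ vanishes there.

Take four variables $t_a$ with distinct squares $x_a$. Let $e_1,e_3$ be their elementary symmetric polynomials, and let $d_a=(-1)^{a-1}f_0(x_{\hat a})$. Since $\prod_{b\neq a}(t_a+t_b)=e_1x_a+e_3$, the equation $v\wedge F_0=0$ becomes
\[
 \sum_{a=1}^4d_a\big(v_0(x_a)+t_av_1(x_a)\big)(e_1x_a+e_3)=0,\qquad v(t)=v_0(t^2)+tv_1(t^2).
\]
It holds for all $16$ choices of signs of the $t_a$. So after substituting $t_a^2=x_a$, the coefficient of each square-free monomial vanishes. The monomials $t_1t_2t_3$ and $t_1$ give $v_0\wedge f_0=xv_0\wedge f_0=0$. The monomials $t_1t_2t_3t_4$ and $t_1t_2$ give $v_1\wedge f_0=xv_1\wedge f_0=0$.

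Let $u$ be a non-zero one of $v_0,v_1$. If $u$ were supported at a single point, then $f_0$ would vanish on all triples avoiding this point. The assumption on $U$, applied to one variable after the other, would give $f_0\equiv0$. Hence $u$ and $xu$ are independent exterior divisors of $f_0$, which proves \eqref{step1}.

\emph{Step 2: $f$ is a determinant.} Choose a $k$-set $I$ with $f(I)\neq0$, and write $I_{i\to x}$ for $I$ with its element $i$ replaced by $x$. The determinant
\[
 \tilde f(x_1,\dots,x_k)=f(I)\det\big[f(I_{i\to x_a})/f(I)\big]_{i\in I,\ a\le k}
\]
agrees with $f$ on all $J$ with $|J\setminus I|\leq1$. We show $f(J)=\tilde f(J)$ by induction on $q=|J\setminus I|\geq2$. We may assume that one of the two values is non-zero.

Both functions have the exchange property (P3). For $f$ this follows by choosing one square root of each point, and $\tilde f$ is itself Pfaffian. Apply (P3) to the function that does not vanish at $J$, and apply it a second time if only one element was exchanged. This gives a set $J'$ at which that function is non-zero, obtained by replacing $\ell\in\{2,3\}$ elements of $J\setminus I$ by elements of $I\setminus J$. By induction $f(J')=\tilde f(J')\neq0$.

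Fix $k-3$ elements of $J\cap J'$. By Step~1, $f$ becomes a determinant in the remaining three variables, and so does $\tilde f$. Therefore
\[
 \frac{f(J)}{f(J')}=\pm\det\Big[\frac{f(J'_{i\to j})}{f(J')}\Big]_{i\in J'\setminus J,\ j\in J\setminus J'},
\]
and the same formula with the same sign holds for $\tilde f$. The sets $J'_{i\to j}$ have $q-\ell+1<q$ elements outside $I$. Hence $f(J)=\tilde f(J)$.

\emph{Step 3: the bound on $\rho$.} Choose $k-3$ points successively, so that vanishing at each new point lowers the dimension of the remaining subspace of $U$, and also that of $U^\flat$ as long as the latter is non-zero. The subspace $U_0\subset U$ vanishing at these points has dimension three, and $U_0^\flat=U_0\cap U^\flat$. Thus $\rho(U_0)=\min(\rho(U),3)$. Fixing these points in $f$ gives the determinant of a basis of $U_0$. By \eqref{step1} we have $\rho(U_0)\leq2$, and so $\rho(U)\leq2$.

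\emph{The converse.} By Lemma~\ref{kron}, $U=\Pol_aQ_1\oplus\Pol_bQ_2$ with $a\geq b\geq0$ and $a+b=k$. Choose distinct $c_1,\dots,c_{a-b}\in E$ and put $g=\prod_i(x-c_i)$. Apply \eqref{O3} to the $k$ free points with $\pi=(Q_1,Q_2/g)$ together with the points $c_i$ with $\pi=(0,1)$. Using $\Pol_a=g\Pol_b\oplus\Pol_{a-b}$ in the second block of $V$, we see that $V$ is a non-zero constant times $f$. Now (P1) applies.
\end{proof}

The assumption on $U$ holds for polynomials. By \eqref{dbar} it also holds, on a set of full measure, for sums of Cauchy transforms and polynomials.

\subsection{Ensembles with a Pfaffian factorization}\label{s44}

We arrive at our main result.

\begin{theorem}\label{main}
Let $N\geq2$. In each of the following two cases, an ensemble has a Pfaffian factorization of type $(m,n)$ if and only if it is a Hankel ensemble:
\begin{itemize}
\item[(i)] the ensemble is arbitrary, $n\geq N$ and $m+n>N$;
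\item[(ii)] the ensemble is polynomial, $m,n\geq1$ and $m+n\geq3$.
\end{itemize}
It then has Pfaffian factorizations of all types. Furthermore:
\begin{itemize}
\item[(iii)] If $mn=0$ and $m+n\geq3$, a polynomial ensemble has a Pfaffian factorization of type $(m,n)$ if and only if the space \eqref{U} satisfies $\rho(U_{m,n})\leq2$.
\item[(iv)] For every $(m,n)$ outside the range (i) there is an ensemble which is not a Hankel ensemble and has a Pfaffian factorization of type $(m,n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency in (i) and (ii) was shown in subsection~\ref{s41}. Part (iii) is Proposition~\ref{one} applied to \eqref{pure}.

(ii) By tilting we reach the type $(2,1)$ or $(1,2)$. Choose $s_1$ with $h(s_1)\neq0$. The kernel $H(s_1,s;w)/h(s_1)$ is the kernel \eqref{Z11} of a further tilt, and by Lemma~\ref{mixed} its rank is at most two. Tilts preserve $\rho(W)$, so \eqref{rank} gives $\rho(W)\leq1$. Now use \eqref{crit}.

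(i) We first show that the ensemble is polynomial. If $n\geq3$, we absorb all numerators by tilting. The function $f(y)=\Delta(y)Z(\,|y)$ of the tilt is not zero, since further tilts exist. By \eqref{CV} its sections are sums of Cauchy transforms and polynomials. So $f$ is a determinant by Proposition~\ref{one}.

If $n=2$, then $N=2$ and $m\geq1$, and we tilt to the type $(1,2)$. Equation \eqref{pl} is rational in the numerator source $w$. Letting $w\to\infty$ gives $h\wedge f=0$, so again $f$ is a determinant.

In both cases we fix $n-N$ further denominators by tilting. For the resulting ensemble, \eqref{CV} shows that
\[
 \Delta(y)Z(\,|y_1,\dots,y_N)=\pm N!\int\prod_{b=1}^N\frac1{y_b-z_b}\,d\Phi(z),
\]
and this function is a non-zero determinant $\det[u_j(y_b)]$. The $u_j$ are combinations of its sections, hence Cauchy transforms $\hat\chi_j$. By \eqref{dbar}, $d\Phi\propto\det[d\chi_j(z_i)]$. So the tilt is polynomial, and therefore the original ensemble is.

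If $m\geq1$, we conclude by (ii). If $m=0$, then $n>N$, and $U=U_{0,n}$ satisfies $U+yU=\widehat{W+zW}\oplus\Pol_{n-N+1}$. Thus $\rho(W)=\rho(U)-1\leq1$ by (iii).

(iv) Let $n<N$. Take $d\nu=e^{-\ln^2z}dz$ on $(0,\infty)$ and $\sigma(z)=\sin(2\pi\ln z)$. By Stieltjes' classical example all moments of $\sigma\nu$ vanish. Consider the probability measure
\[
 d\PP\propto\Delta(z)^2\Big(1+\prod_i\sigma(z_i)\Big)\prod_id\nu(z_i).
\]
After expanding \eqref{CV}, every term of the integrand of $Z(x|y)$ is polynomial in at least one $z_i$. So $\prod_i\sigma(z_i)$ does not contribute, and all averages with $n<N$ coincide with those of the Hankel ensemble \eqref{hankel}. In particular they are Pfaffian, and both ensembles have the same $\varphi_j$. A polynomial ensemble is determined by its $\varphi_j$, so $\PP$ is not polynomial.

Only the type $(0,N)$ remains. Let $\lambda$ and $\varphi_0$ be normalized arc length on $|z|=1$ and on $|z|=2$, respectively, and let $\varphi_j=\bar z^j\lambda$ for $1\leq j<N$. These measures define a polynomial ensemble with $\rho(W)=2$. For $j\geq1$, $\hat\varphi_j$ equals $y^{-j-1}$ outside the unit circle and zero inside. Hence $y\hat\varphi_j=\hat\varphi_{j-1}$ for $j\geq2$, and $\rho(U_{0,N})\leq2$. Part (iii) applies for $N\geq3$, and for $N=2$ there is nothing to prove.
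\end{proof}

\subsection{An application: the modulus of the Vandermonde determinant}\label{s45}

We turn to the case left open in \cite{Kie},
\begin{equation}\label{mod}
 d\PP\propto|\Delta(z)|^2\prod_{i=1}^Nd\mu(z_i).
\end{equation}
The weight $\mu$ may be complex, as long as its absolute moments exist and the normalization is non-zero. This ensemble is polynomial, and $W$ is spanned by $\bar z^j\mu$ for $j<N$. If the support $S$ of $\mu$ has at most $N+1$ points, then $\rho(W)\leq1$ holds trivially. Otherwise we have the following answer.

\begin{theorem}\label{modulus}
Let $S$ have at least $N+2$ points.
\begin{itemize}
\item[(a)] The ensemble \eqref{mod} is a Hankel ensemble if and only if $S$ lies on a line or a circle. This condition is therefore equivalent to a Pfaffian factorization of any one type with $m,n\geq1$ and $m+n\geq3$, or with $n>N$.
\item[(b)] If $S$ has positive area, there is no Pfaffian factorization of any type with $n\geq1$ and $m+n\geq3$.
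\end{itemize}
\end{theorem}

\begin{proof}
(a) On a line or a circle, $z=(\alpha'\bar z+\gamma')/(\alpha\bar z+\gamma)$ with a non-vanishing denominator. Then $W+zW$ lies in the span of the $N+1$ measures $\bar z^j\mu/(\alpha\bar z+\gamma)$, $j\leq N$. So $\rho(W)\leq1$.

Conversely, let $\rho(W)\leq1$. Then the functions $\bar z^j$ and $z\bar z^j$, $j<N$, span at most $N+1$ dimensions on $S$. For any $N+2$ distinct points $z_i\in S$ there is thus a vector $\kappa\neq0$ with
\[
 \sum_i\kappa_i\bar z_i^j=\sum_i\kappa_iz_i\bar z_i^j=0,\qquad j<N.
\]
The solutions of the first system are exactly $\kappa_i=(\alpha\bar z_i+\gamma)/\prod_{l\neq i}(\bar z_i-\bar z_l)$. The vector $(\kappa_iz_i)$ solves the same system. Hence
\[
 z_i(\alpha\bar z_i+\gamma)=\alpha'\bar z_i+\gamma'\quad\text{for all }i,\qquad(\alpha,\gamma)\neq0 .
\]
If $(\alpha',\gamma')$ were a multiple of $(\alpha,\gamma)$, this equation would have at most two solutions. So a M\"obius transformation maps every $\bar z_i$ to $z_i$, and all cross ratios of the $z_i$ are real. Since $N+2\geq4$, any four points of $S$ lie on a line or a circle, and then all of $S$ does. The second statement follows from Theorem~\ref{main}.

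(b) Only the types $(0,n)$ with $3\leq n\leq N$ remain. If $\rho(U_{0,n})\leq2$, there is a $u\neq0$ with $u,yu\in U_{0,n}$. By \eqref{dbar} there is a $\varphi\neq0$ with $\varphi,z\varphi\in W$. This means $zq_1(\bar z)=q_2(\bar z)$ on $S$ for polynomials $q_1\neq0$ and $q_2$. Such an equation defines a set of zero area.
\end{proof}

Part (b) covers the Ginibre ensemble, its elliptic deformation and their chiral counterparts, for every $N\geq2$. Complex conjugate characteristic polynomials do not change this. At fixed arguments for which their average is non-zero, they only turn $\mu$ into another complex weight whose support has positive area.

For probability measures the classification takes a simple form.

\begin{corollary}
Let the ensemble $\PP$ be a probability measure. Assume that no point of $\C$ is almost surely an eigenvalue, and that the eigenvalues are not confined to a set of $N+1$ points. Let $n\geq N$ and $m+n>N$. Then $\PP$ has a Pfaffian factorization of type $(m,n)$ if and only if it is of the form \eqref{mod} with a positive weight on a line or a circle.
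\end{corollary}
\begin{proof}
A factorization makes $\PP$ a Hankel ensemble with $p=0$. Since $\PP=|\PP|$, it is of the form \eqref{mod} with $\mu=|\nu|$. Both directions now follow from Theorem~\ref{modulus}(a).
\end{proof}

\section{Planar orthogonal polynomials}\label{s5}

Theorem~\ref{modulus} does not cover pure products, and here the answer is different. Let $\mu\geq0$ in \eqref{mod} have infinite support. Let $p_l$ be its monic orthogonal polynomials, with the recursion $xp_l=\sum_{j\leq l+1}T_{jl}p_j$. Then $U_{m,0}$ is spanned by $p_N,\dots,p_{N+m-1}$. Modulo $U_{m,0}$ we have $xp_l\equiv\sum_{j<N}T_{jl}p_j$ for $N\le l\leq N+m-2$, while $xp_{N+m-1}$ adds the new direction $p_{N+m}$. Theorem~\ref{main}(iii) gives the following criterion.

\begin{corollary}\label{prod}
For $m\geq3$ the ensemble \eqref{mod} has a Pfaffian factorization of type $(m,0)$ if and only if
\[
 \rank\,[T_{jl}]_{\,0\leq j<N,\ N\leq l\leq N+m-2}\leq1 .
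\]
\end{corollary}

The condition holds whenever there is a three-term recursion $xp_l=p_{l+1}+a_lp_l+b_lp_{l-1}$. This is the case for the planar Hermite, Laguerre and Gegenbauer polynomials, see \cite{ANPV}. Indicating the number of eigenvalues by a superscript, we then have
\begin{equation}\label{three}
 \Pf\big[(t_b-t_a)Z^{(N+k-1)}(x_a,x_b|\,)\big]_{a,b\leq2k}=\Delta(t)\,Z^{(N)}(x_1,\dots,x_{2k}|\,)\prod_{j=1}^{k-1}b_{N+j}^{\,j}.
\end{equation}
To see this, let $L=N+k$. The left hand side is \eqref{O3} with $\pi=(p_{L-1},p_L)$. Order the columns of $V$ as $p_{L-1},p_L,xp_{L-1},xp_L,\dots$, which cancels the sign in \eqref{O3}. By triangular column operations, $x^jp_L$ is replaced by $p_{L+j}$ and $x^jp_{L-1}$ by $b_{L-1}\cdots b_{L-j}\,p_{L-1-j}$. An even permutation then leads to $\det[p_{N+j}(x_a)]=\Delta(x)Z^{(N)}$.

For the elliptic Ginibre weight $\exp[-(|z|^2-\tau\,\mathrm{Re}\,z^2)/(1-\tau^2)]$ one has $b_l=l\tau$. So for $0<\tau<1$ the product formula of \cite{Ros,Kie} holds with its usual kernel, although no mixed ratio with three or more flavors is Pfaffian. At $\tau=0$ the constant in \eqref{three} vanishes for $k\geq2$.

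Theorem~\ref{main}(iii) also handles products with complex conjugate factors. In the Ginibre ensemble, $l$ such factors lead to the weight $g(\bar z)e^{-|z|^2}$ with $g(s)=\prod_{c=1}^l(s-\zeta_c)$. We assume $\zeta_c\neq0$. Since $\int u(z)\bar z^je^{-|z|^2}d^2z=\pi u^{(j)}(0)$ for polynomials $u$, we get $U_{m,0}=g(\partial)^{-1}x^N\Pol_m$.

Now $g(\partial)x=xg(\partial)+g'(\partial)$. Hence $g(\partial)^{-1}q$ lies in $U_{m,0}^\flat$ exactly when $q\in x^N\Pol_{m-1}$ and $(g'/g)(\partial)q$ is divisible by $x^N$. Writing $g'/g=\sum_i\gamma_is^i$, with $\gamma_i=-\sum_c\zeta_c^{-i-1}$, we find
\[
 \rho(U_{m,0})=1+\rank\,[\gamma_{i+j}]_{\,1\leq i\leq N,\ 0\leq j\leq m-2}.
\]
For $l\geq2$ the minor $\gamma_1\gamma_3-\gamma_2^2=\sum_{c<c'}(\zeta_c\zeta_{c'})^{-2}(\zeta_c^{-1}-\zeta_{c'}^{-1})^2$ is generically non-zero. So for $m\geq3$ and $l\geq2$ these Ginibre averages have no Pfaffian factorization either.

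\section{A few more changes of variables}\label{s6}

One might hope that a different parametrization of the sources rescues the Pfaffian. Let $R$ be a rational function of degree $d\geq2$. In Definition~\ref{def} we replace $t^2$ by $R(t)$ and $\sqrt X$ by $R^{-1}(X)$, and we keep the factor $\B(t|r)$. The critical values of $R$ and the value $R(\infty)$ are removed from $X$ and $Y$. The second Pfaffian of \cite{Ros} is an example with $d=2$.

\begin{theorem}
For $d=2$, Theorem~\ref{main} holds unchanged. For $d\geq3$, in the cases (i) and (ii) of that theorem, a Pfaffian factorization exists if and only if all $N$ eigenvalues are frozen.
\end{theorem}

\begin{proof}
Let $d=2$. A M\"obius transformation of $t$ changes $\B$ only by one-body factors and a constant. So we may assume that the involution preserving $R$ is $t\mapsto-t$. Then $t^2=\tilde x$ is a M\"obius function of $x=R(t)$, and
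\[
 \tilde x-\tilde y=\frac{x-y}{\lambda(x)\lambda(y)}
\]
with an affine polynomial $\lambda$. Consequently \eqref{det} remains true with the differences $\tilde x_a-\tilde y_b$, and $\Delta(\tilde x)/\Delta(x)$ is a one-body factor. Also $\dim(U+\tilde xU)=\dim(U+xU)$. Finally, since $\sum_aJ_a=0$, the equation $\sum_aJ_a/(\tilde s_a-\tilde w)=0$ is equivalent to \eqref{pl}. With these remarks the proofs in Sec.~\ref{s4} apply in the variable $\tilde x$.

Let $d\geq3$. If all eigenvalues are frozen, then $Z$ is a one-body factor, and $\B$ is Pfaffian by \eqref{CV}. For the converse we revisit the two obstructions.

The derivation of \eqref{J} is unchanged, since the poles of $R$ are fixed. Suppose that $J_1\neq0$ at some $s_1,s_2,s_3,w$. Subtract the equations \eqref{J} for two preimages $\xi_1,\xi_1'$ of $s_1$. This shows that all the functions $(\xi_1-\eta)^{-1}-(\xi_1'-\eta)^{-1}$ on $R^{-1}(w)$ are multiples of $v(\eta)$. But they span $d-1\geq2$ dimensions, because Cauchy matrices are invertible. Hence all $J_a$ vanish. So \eqref{pl} holds, and the rank in Lemma~\ref{mixed} is at most one.

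In Proposition~\ref{one} we now have $F=f(x)\Delta(t)/\Delta(x)$. In Step~1, put $\lambda_a=f_0(x_{\hat a})/\Delta(x_{\hat a})$. The equation $v\wedge F_0=0$ says that $\lambda_av(t_a)=q(t_a)$, $a=1,\dots,4$, for a polynomial $q\in\Pol_3$. This $q$ is determined by $t_2,t_3,t_4$, so it agrees with $\lambda_1v$ on the whole fiber over $x_1$. The fiber has at least three points, so $q$ does not depend on the choice of preimages.

Let $v_x\in\Pol_d$ interpolate $v$ on the fiber over $x$. Then $\lambda_av_{x_a}=q$ for all $a$. Let $u(x)$ be a coefficient of $v_x$ which does not vanish identically. The number $\lambda_au(x_a)$ is independent of $a$, and therefore $x^iu\wedge f_0=0$ for $i=0,1,2$. As before $u$ is not supported at a single point, so \eqref{step1} holds with $u'$ a multiple of $x^2u$. Step~2 is unchanged, and Step~3 gives $\rho(U)\leq1$.

With these two improved bounds the proof of Theorem~\ref{main} yields a polynomial ensemble with $\rho(W)=0$. By Lemma~\ref{kron}, this is \eqref{Wh} with $p=N$.
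\end{proof}

\section{Remarks and conclusions}\label{s7}

The Pfaffian in the square roots of the sources characterizes the density \eqref{hankel}. Among probability measures, and apart from degenerate cases, it singles out the $\beta=2$ ensembles on a line or a circle. The weights of the GUE, the chiral GUE and the CUE are of this kind, and the Ginibre weight is not. In contrast, the determinant \eqref{det} holds for all polynomial ensembles, so it is the more general of the two structures.

The condition that separates them is $\rho(W)\leq1$. It says that multiplication by $z$ leads out of $W$ in one direction only, which is the content of the three-term recursion at level $N$. By subsection~\ref{s41}, this condition converts the determinant into the Pfaffian, as conjectured in \cite{Kie} and as already visible in \cite{Ros}. By Theorem~\ref{main} it is also necessary. For pure products only the finite block of recursion coefficients in Corollary~\ref{prod} matters, and this is why some non-Hermitian ensembles keep the Pfaffian there.

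Three restrictions should be kept in mind. The prefactor is always $\B$ in a rational variable of degree at least two; degree one is the setting of the ordinary Pfaffians of \cite{BS,KGb}, which we have not classified. The denominator sources range over almost the whole plane, and confining them to the exterior of a compact spectrum is a weaker requirement. Finally, the bound $|\Phi|\leq\mu_0^{\otimes N}$ excludes measures that tie eigenvalues together in pairs, such as the real Ginibre ensemble.

\begin{thebibliography}{99}
\bibitem{SF} E. Strahov and Y. V. Fyodorov, Commun. Math. Phys. \textbf{241} (2003) 343.
\bibitem{BDS} J. Baik, P. Deift and E. Strahov, J. Math. Phys. \textbf{44} (2003) 3657.
\bibitem{KGa} M. Kieburg and T. Guhr, J. Phys. A \textbf{43} (2010) 075201.
\bibitem{Meh} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Academic Press, 2004.
\bibitem{BS} A. Borodin and E. Strahov, Commun. Pure Appl. Math. \textbf{59} (2006) 161, arXiv:math-ph/0407065.
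\bibitem{KGb} M. Kieburg and T. Guhr, J. Phys. A \textbf{43} (2010) 135204.
\bibitem{AV} G. Akemann and G. Vernizzi, Nucl. Phys. B \textbf{660} (2003) 532, arXiv:hep-th/0212051.
\bibitem{AP} G. Akemann and A. Pottier, J. Phys. A \textbf{37} (2004) L453, arXiv:math-ph/0404068.
\bibitem{BOS} A. Borodin, G. Olshanski and E. Strahov, \emph{Giambelli compatible point processes}, arXiv:math-ph/0505021.
\bibitem{ASW} G. Akemann, E. Strahov and T. R. W\"urfel, \emph{Averages of products and ratios of characteristic polynomials in polynomial ensembles}, arXiv:2003.08128.
\bibitem{Kie} M. Kieburg, \emph{Surprising Pfaffian factorizations in Random Matrix Theory with Dyson index $\beta=2$}, J. Phys. A \textbf{45} (2012) 095205, arXiv:1109.5109.
\bibitem{Ros} H. Rosengren, \emph{Multivariable Christoffel--Darboux kernels and characteristic polynomials of random Hermitian matrices}, SIGMA \textbf{2} (2006) 085, arXiv:math/0606391.
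\bibitem{Sun} T. Sundquist, J. Algebraic Combin. \textbf{5} (1996) 135.
\bibitem{Oka} S. Okada, J. Algebra \textbf{205} (1998) 337.
\bibitem{AAKP} G. Akemann, G. Angermann, M. Kieburg and A. Padellaro, \emph{Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory}, arXiv:2603.29510.
\bibitem{Bou} A. Bouchet, \emph{Representability of $\Delta$-matroids}, Colloq. Math. Soc. J\'anos Bolyai \textbf{52} (1988) 167.
\bibitem{Tsa} M. J. Tsatsomeros, \emph{Principal pivot transforms: properties and applications}, Linear Algebra Appl. \textbf{307} (2000) 151.
\bibitem{IOTZ} M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, \emph{Generalizations of Cauchy's determinant and Schur's Pfaffian}, Adv. Appl. Math. \textbf{36} (2006) 251, arXiv:math/0411280.
\bibitem{ANPV} G. Akemann, T. Nagao, I. Parra and G. Vernizzi, \emph{Gegenbauer and other planar orthogonal polynomials on an ellipse in the complex plane}, arXiv:1905.02397.
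\end{thebibliography}

\end{document}
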